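# Mergers of small-mass-ratio binaries with aligned spin: The waveform of the high harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed-form merger-ringdown waveforms, such as the implicit rotating source (IRS) model of Kelly *et al.*, rest on functions chosen to match simulations. We derive such a waveform from the Teukolsky equation, for a small body plunging from the innermost stable circular orbit of a Kerr black hole, in the limit of large $\ell=m$. For every spin $|a|<M$, we show that the spectrum around the light-ring frequency is the hole's reflection amplitude times an explicit source factor, with relative error $O(1/m)$. This gives the limiting amplitude of each overtone in closed form. The overtones sum to the complex envelope $z^{1/2}e^{-z}$, where $z=mCe^{-\gamma u}$ and no constant is fitted. Under one explicit inequality, which we check for $a/M=0$, $0.707$ and $0.936$, the band-passed mode converges to this waveform uniformly in time, through the peak. The common rotational frequency of the IRS picture and its amplitude-frequency relation follow. The results are asymptotic and do not replace calibrated models of the $(2,2)$ mode.

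## I. Introduction

A black-hole binary radiates most strongly in the short interval between inspiral and ringdown. Simulations show a simple signal there, but the formulas used to describe it are empirical.

Baker *et al.* [1] found that the $\ell=m$ modes of nonspinning mergers share one rotational frequency, and called this picture the *implicit rotating source*. Kelly *et al.* [2] extended it to aligned spins. In their model the frequency settles at the same rate as the squared amplitude decays. The squared amplitude is the chirp rate times a fitted adjusting function. Later calibrated models [3] are much more accurate, reaching $(2,2)$ ringdown mismatches of $10^{-6}$ to $10^{-4}$ [4]. The Backwards One Body (BOB) model [5] motivates a hyperbolic-secant envelope by rays leaving the light ring. Kankani and McWilliams [6] recover that envelope approximately, using a Pöschl–Teller potential and assuming the same source integral for every overtone.

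At small mass ratio the source is known, and quasinormal-mode (QNM) amplitudes have been computed numerically [7]. Even there, neither the stationary-phase approximation nor the truncated QNM sum reaches the peak [8]. Decompositions of the Green function that do reach it are evaluated numerically [9]. The spectrum is known to follow the hole's reflection amplitude, with a source factor that is usually fitted [10]. Steepest-descent methods have been applied to the filtered "direct wave" [11]. Analytic waveforms exist near extremal spin [12], where a resummed plunge signal has also been related to reflection from a parabolic barrier [13]. We know of no closed form at general spin that has been shown to approximate the peak in a controlled limit.

Here we ask whether such a limit exists, whether the IRS relations hold in it, and what replaces the fitted functions. We use $1/m$ as the small parameter. The method combines Landau's complex-path evaluation of matrix elements, large-$m$ radiation theory as developed for circular orbits [14], and the barrier-top analysis of QNM frequencies and excitation factors [15]. The new step is the evaluation of the plunge source integral, with a proof that one complex saddle controls it at every spin.

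Section II describes the plunges. Section III derives the spectrum, and Sec. IV the near-merger waveform. Section V establishes its faithfulness, and Sec. VI discusses the limits of the result. The Appendix constructs the integration contour.

## II. Plunges

### A. The particle and the light rays

We set $G=c=M=1$ and $\Delta=r^2-2r+a^2=(r-r_+)(r-r_-)$. Negative $a$ denotes anti-aligned spin. A nonspinning particle of mass $\mu$ follows the equatorial geodesic leaving the innermost stable circular orbit $r_I$. Its constants of motion obey [16]

$$a=\tfrac13\sqrt{r_I}\left(4-\sqrt{3r_I-2}\right),\qquad E^2=1-\frac{2}{3r_I},\qquad j\equiv L-aE=\frac{r_I}{\sqrt3}. \tag{1}$$

Let $P_p=Er^2-aj$ and

$$W_p^2=P_p^2-\Delta(r^2+j^2)=(1-E^2)\,r\,(r_I-r)^3 .$$

The trajectory $t_p(r),\phi_p(r)$ then satisfies

$$r^2\frac{dr}{d\tau}=-W_p,\qquad r^2\frac{dt_p}{d\tau}=n_t\equiv\frac{(r^2+a^2)P_p}{\Delta}+aj,\qquad r^2\frac{d\phi_p}{d\tau}=\frac{aP_p}{\Delta}+j .$$

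A wave of frequency $\omega$ corresponds to an equatorial ray of impact parameter $b=m/\omega$. Put $x=b-a$, $P_k=r^2-ax$ and $W_k^2=P_k^2-\Delta x^2$, with $W_k\sim r^2$ at infinity. Define

$$S=\int^r\frac{W_k}{\Delta}\,dr,\qquad T=\left.\frac{\partial(\omega S)}{\partial\omega}\right|_m,\qquad \Lambda=\int_\infty^r\frac{dr}{W_k},$$

where $S-r_*\to0$ at infinity and $r_*$ is the tortoise coordinate. All functions of $r$ are continued through the lower half-plane $H$.

The light ring has radius $r_c\in(1,4)$, with $r_+<r_c<r_I$. Its frequency $\Omega_c$ and Lyapunov exponent $\gamma$ are given by

$$a=\tfrac12\sqrt{r_c}\,(3-r_c),\qquad b_c=\frac1{\Omega_c}=\tfrac12\sqrt{r_c}\,(3+r_c),\qquad \gamma=\frac{\sqrt3\,(r_c-1)}{r_c(r_c+3)}. \tag{2}$$

At $b=b_c$ we have $x=r_c^{3/2}$, $b^2-a^2=3r_c^2$ and $W_k=(r-r_c)\sqrt{r(r+2r_c)}$. Near $r_c$, $T=\gamma^{-1}\ln(r-r_c)+T_0+o(1)$, with $T_0$ real.

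The phase of the source integral will be $\omega\Psi$, where $\Psi=t_p-b\phi_p+S$. Its derivative is

$$\Psi'=-\frac{F}{W_p},\qquad F=N-\frac{W_kW_p}{\Delta},\qquad N=\frac{P_kP_p}{\Delta}-xj. \tag{3}$$

Write $D=bE-L$, $U=P_p-W_p$ and $V=P_k-W_k$. Substituting the definitions of $W_p^2$ and $W_k^2$ gives three identities:

$$F\left(N+\frac{W_kW_p}{\Delta}\right)=\frac{r^3q(r)}{\Delta},\qquad q=r^3+(a^2-b^2+D^2)\,r+2x^2, \tag{4}$$

$$2UVF=(xU-jV)^2+r^2V^2, \tag{5}$$

$$\Delta N=EW_k^2+Dr(br-2x). \tag{6}$$

Now take $b=b_c$. On $(r_+,r_I]$, $F/r^2$ is minus the scalar product of two future-directed vectors, one timelike and one null, so $F>0$. Equation (6) at $r_c$ then gives $D>0$, since $br_c-2x=x(r_c-1)/2$.

Hence $q=(r-r_c)^2(r+2r_c)+D^2r$ is positive for $r\ge0$. Its roots sum to zero, so it has one real root $r_0\in(-2r_c,0)$ and one complex pair. We call the root in $H$ the *source radius* $r_s$, and continue it analytically to nearby $b$.

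### B. Waveform modes

The $\ell=m$ part of the strain at retarded time $u$ is

$$r(h_+-ih_\times)=\int\frac{d\omega}{2\pi}\,\tilde h_m(\omega)\,\mathcal Y(\theta)\,e^{im\phi-i\omega u},$$

where $\mathcal Ye^{im\phi}$ is the unit-normalized spheroidal harmonic of spin weight $-2$. For $b>|a|$, the angular potential has a single nondegenerate minimum at the equator. The harmonic approximation [17] gives the separation constant and the equatorial value:

$$\lambda=\omega^2x^2+\omega\sqrt{b^2-a^2}+O(1),\qquad \mathcal Y_0=\frac{(m^2-a^2\omega^2)^{1/8}}{2^{1/2}\pi^{3/4}}\left[1+O(m^{-1})\right]. \tag{7}$$

At the equator, $\mathcal Y'/\mathcal Y=O(1)$ and $\mathcal Y''/\mathcal Y=O(m)$.

Let $R^{\rm in}$ be the radial Teukolsky solution that behaves as $\Delta^2e^{-i(\omega-ma/2r_+)r_*}$ at the horizon. At infinity it is $B^{\rm ref}r^3e^{i\omega r_*}+B^{\rm inc}r^{-1}e^{-i\omega r_*}$. The standard point-particle solution [18] is

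$$\tilde h_m=\frac{2\pi i\mu}{\omega^3B^{\rm inc}}\int d\tau\,e^{i\omega t_p-im\phi_p}\,\mathcal D R^{\rm in}. \tag{8}$$

On the equator, the leading parts of its three tetrad terms combine into a square:

$$\mathcal D=-\frac{\mathcal Y_0}{2r^2\Delta^2}\big[\omega xU-j(\omega P_k+i\Delta\partial_r)\big]^2+\cdots . \tag{9}$$

The omitted terms have lower degree in $(\omega,\partial_r)$, with coefficients that are algebraic in $r$ and holomorphic in $H$. The integral over the infinite past is defined with a factor $e^{\epsilon t_p}$, $\epsilon\to0^+$. Complex frequencies are reached by analytic continuation.

We define the reflection amplitude as

$$\mathcal R=\frac{x^4}{16}\,\frac{B^{\rm ref}}{B^{\rm inc}}.$$

## III. Characterizing the Radiation

**Theorem 1.** *For each $|a|<1$ there is a $\delta>0$ such that, uniformly for $|\omega/m-\Omega_c|\le\delta$ and bounded $\operatorname{Im}\omega$,*

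$$\tilde h_m=\pm\,\mathcal R\,\frac{4\pi i\mu\mathcal Y_0}{\omega}\left(\frac{4\pi r_s}{i\omega\,q'(r_s)}\right)^{1/2}\exp\!\left[i\omega\Psi(r_s)-\tfrac i2\sqrt{b^2-a^2}\,\Lambda(r_s)\right]\left[1+O(m^{-1})\right]. \tag{10}$$

*The overall sign is independent of $m$ and $\omega$.*

The band has fixed fractional width, so it contains a number of QNM linewidths proportional to $m$. The next two subsections give the proof.

### A. The radial function

Set $\xi=\ln(r-r_+)$ and $R=[\Delta(r-r_+)]^{1/2}w$. The radial equation becomes $w_{\xi\xi}+Qw=0$, with

$$Q=\frac{\omega^2P_k^2+2i\omega\Delta'P_k-\Delta(8i\omega r+\lambda-1)-\frac34\Delta'^2}{(r-r_-)^2}-\frac14 .$$

We choose the branch $\sqrt Q\simeq\omega W_k/(r-r_-)$.

We use the Liouville–Green theorem [19]. Along a path on which $\operatorname{Im}\int\!\sqrt Q\,d\xi$ does not increase, there is a solution $Q^{-1/4}\exp(i\int\!\sqrt Q\,d\xi)$ with relative error at most $e^{\mathcal V}-1$. Here $\mathcal V=\int|Q^{-1/4}(Q^{-1/4})_{\xi\xi}\,d\xi|$, and a corresponding bound holds for the derivative.

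Straight rays from $r_+$ are such paths. For $r\in H$,

$$-\pi<\arg(r-r_c)<\arg(r-r_-)\le\arg r<\arg(r+2r_c)<0 .$$

At $b=b_c$ this implies

$$\arg\frac{W_k}{r-r_-}=\arg(r-r_c)-\arg(r-r_-)+\frac{\arg r+\arg(r+2r_c)}2\in(-\pi,0). \tag{11}$$

Fix a sector $\Sigma$: $-\pi+\eta\le\arg(r-r_+)\le-\eta$. The function $W_k/(r-r_-)$ grows like $r$ at infinity. It is real and analytic at $r_+$, where (11) forces its derivative to be positive. Its imaginary part is therefore at most $-c|r-r_+|$ on $\Sigma$, for some $c>0$. This bound persists for real $b$ near $b_c$.

At $r_+$ we have exactly $\sqrt Q=-\omega P_k/\Delta'-i$. For real $\omega$ and large $m$, it follows that $\operatorname{Im}\sqrt Q<0$ on all of $\Sigma$, and that $R^{\rm in}$ is the solution recessive at $r_+$. The integrand of $\mathcal V$ decays exponentially in $\xi$ at both ends of a ray, so $\mathcal V=O(1/m)$.

For bounded $\operatorname{Im}\omega\neq0$, the sign condition holds outside a disc $|r-r_+|\le K/m$, with $K$ fixed. Inside the disc, write $Q=\sum Q_n(r-r_+)^n$. The Frobenius coefficients obey

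$$n\left(n+2i\sqrt{Q_0}\right)c_n=-\sum_{l\ge1}Q_lc_{n-l}.$$

The factor in parentheses has modulus at least a constant times $m$. The series thus equals $\exp[iQ_1(r-r_+)/2\sqrt{Q_0}]+O(1/m)$ in the disc. This supplies the Liouville–Green initial data at its edge.

The outgoing wave dominates at infinity in $H$, which fixes the normalization. Expand $\sqrt Q$ using (7) and the identity

$$\frac{d}{dr}\ln\frac{P_k+W_k}{P_k-W_k}=\frac{4r\Delta-\Delta'P_k}{\Delta W_k}.$$

On compact subsets of $\Sigma\setminus\{r_+\}$, the result is

$$\frac{R^{\rm in}}{B^{\rm ref}}=\frac{x^4\Delta^2}{4V^2W_k^{1/2}}\exp\!\left[i\omega S-\tfrac i2\sqrt{b^2-a^2}\,\Lambda\right]\left[1+O(m^{-1})\right]. \tag{12}$$

The sector avoids the turning points, so (12) is uniform as the frequency crosses the top of the barrier.

### B. The source integral

Write $\Phi=\operatorname{Im}\Psi$. The Appendix proves the following.

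**Lemma.** *Let $|a|<1$ and $b=b_c$. Then $\Psi'$ has a simple zero at $r_s$, and $\Phi(r_s)>0$. There is a path in $H$ that leaves $r_+$ on a straight ray, crosses $r_s$ in the steepest direction, and reaches $r_I$ vertically. On it, $\Phi>\Phi(r_s)$ at all other points and in both endpoint limits.*

Move the integral (8) onto this path. For real $\omega$ the integrand is bounded at $r_+$, and $e^{\epsilon t_p}$ suppresses it at $r_I$, so the end arcs vanish.

Choose $\eta$ so that the path leaves $\Sigma$ only very near $r_I$. There $|R^{\rm in}/B^{\rm ref}|\le e^{O(m)}$ by Gronwall's inequality, while $\Phi$ grows like $|r-r_I|^{-1/2}$. That piece is negligible. For complex $\omega$, we continue the integral over the small disc at $r_+$ term by term. The resulting denominators have imaginary parts of order $m$, so this changes the endpoint bound by at most a power of $m$.

Outside a neighborhood of $r_s$, the gap $\Phi-\Phi(r_s)$ has a positive lower bound. The gap survives for $b$ near $b_c$, after a local adjustment of the path. Thus only the saddle contributes, up to exponentially small terms.

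Equations (9) and (12) give the integrand of (8), up to relative order $1/m$, as

$$-B^{\rm ref}\,\frac{\mathcal Y_0\,\omega^2x^4}{8W_k^{1/2}}\,\frac{(xU-jV)^2}{r^2V^2}\,\exp\!\left[i\omega\Psi-\tfrac i2\sqrt{b^2-a^2}\,\Lambda\right].$$

At the saddle $F=0$, so by (5) the second fraction equals $-1$. Also $d\Psi/d\tau=F/r^2$, and differentiating (4) gives

$$\left.\frac{d^2\Psi}{d\tau^2}\right|_{r_s}=-\frac{q'(r_s)}{2r_sW_k(r_s)}.$$

The Gaussian integral cancels the factor $W_k^{-1/2}$ and yields (10). ∎

## IV. Deriving the Near-Merger Waveform

The exponent $\omega\Psi(r_s)$ is $m$ times an analytic function of $\omega/m$. Because $r_s$ is stationary, the frequency derivative of this exponent is the complex time $t_p(r_s)+T(r_s)$. At $b=b_c$, define

$$u_s=t_p(r_s)+T(r_s),\qquad \sigma=\Omega_c\,\Phi(r_s)>0,\qquad \beta=-\gamma\operatorname{Im}u_s,$$

$$g=\frac{2\sqrt3\,r_c\Omega_c}{\Delta(r_c)},\qquad C=i\,g\,e^{\gamma(u_s-2T_0)},\qquad \arg C=\frac\pi2-\beta. \tag{13}$$

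We measure frequency by $\nu$, where $\omega=\omega_m+\gamma\nu$ and $\omega_m=m\Omega_c+\gamma/2$.

### A. The spectrum and the overtones

**Theorem 2.** *Let $|a|<1$. As $m\to\infty$, locally uniformly in complex $\nu$ away from the poles,*

$$\tilde h_m=\frac{\mathcal A_m}{\gamma}\,\Gamma\!\left(\tfrac12-i\nu\right)(mC)^{i\nu}\,[1+o(1)]. \tag{14}$$

*Here $\mathcal A_m$ is independent of $\nu$, and $|\mathcal A_m|=\mu A\,m^{-5/4}e^{-\sigma m}$, with*

$$A=4\gamma\,(\sqrt3\pi r_c)^{1/4}\,b_c^{5/4}\left|\frac{r_s}{q'(r_s)}\right|^{1/2}\exp\frac{\beta+\sqrt3\,r_c\operatorname{Im}\Lambda(r_s)}{2}.$$

*For each fixed $n$, the coefficient of the $n$th overtone is*

$$\mathcal A_m\,\frac{(-1)^n}{n!}\,(mC)^{n+1/2}\,[1+o(1)]. \tag{15}$$

*Proof.* We first obtain $\mathcal R$ by the usual barrier-top argument [15]. In the variable $y=(gm)^{1/2}(r-r_c)$, the radial equation tends to

$$R_{yy}+\left(\tfrac14y^2+\nu\right)R=0.$$

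The spin term of order $m$ drops out, because $\Delta'P_k=4r\Delta$ at $r_c$.

Let $p=i\nu-\frac12$. Up to normalization, $R^{\rm in}$ tends to the parabolic cylinder function $D_p(e^{3\pi i/4}y)$. The solutions outgoing and incoming at infinity tend to $D_p(e^{-i\pi/4}y)$ and $D_{-p-1}(e^{i\pi/4}y)$.

To justify these limits, apply the Liouville–Green theorem down to $|y|=y_1$. For $R^{\rm in}$, use a shallow ray from $r_+$ followed by $\arg y=-3\pi/4$. For the other two, come in from infinity along $\arg y=\pm\pi/4$. On the lower of these rays, adding arguments as in (11) gives $\arg[(r-r_c)S']\in(-3\pi/4,0)$, so $\operatorname{Im}S$ is monotonic. The upper ray follows by reflection. The errors are $O(y_1^{-2})+o(1)$, and we let $m\to\infty$ before $y_1\to\infty$.

The three limits are related by

$$D_p(e^{3\pi i/4}y)=e^{i\pi p}D_p(e^{-i\pi/4}y)+\frac{\sqrt{2\pi}\,e^{i\pi(p+1)/2}}{\Gamma(-p)}\,D_{-p-1}(e^{i\pi/4}y).$$

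The coefficients of $y^{-1/2\pm i\nu}e^{\pm iy^2/4}$ therefore have the ratio $-i(2\pi)^{-1/2}\Gamma(\frac12-i\nu)e^{-\pi\nu/2}$.

Now carry the two waves to infinity. Their spin factors $[(P_k+W_k)/(P_k-W_k)]^{\pm1}$ equal one at $r_c$ and tend to $(4r^2/x^2)^{\pm1}$. This cancels the $x^4/16$ in $\mathcal R$. Their phases depend on $\nu$ through $e^{\pm i\gamma\nu T}$. Hence

$$\mathcal R=\frac{e^{i\chi_m}}{\sqrt{2\pi}}\,\Gamma\!\left(\tfrac12-i\nu\right)e^{-\pi\nu/2}\left(gm\,e^{-2\gamma T_0}\right)^{i\nu}[1+o(1)],$$

with $\chi_m$ real and independent of $\nu$.

In (10), the exponent $\omega\Psi(r_s)$ differs from its value at $\omega=m\Omega_c$ by $\gamma(\nu+\frac12)u_s+O(1/m)$. Substitution gives (14).

The reciprocal $1/\mathcal R$, with the same rescaling, converges without excluded points. By Hurwitz's theorem there is one simple pole near each $\nu=-i(n+\frac12)$. Integrating (14) around it gives (15). ∎

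### B. Rotational frequency and amplitude

The inverse Fourier transform of the leading term in (14) is a Mellin integral, which converges when $0<\beta<\pi$. It gives

$$\boxed{\;h_m^{\infty}(u)=\mathcal A_m\,e^{-i\omega_mu}\,z^{1/2}e^{-z},\qquad z=mC\,e^{-\gamma u}.\;} \tag{16}$$

This is also the sum of the limiting overtones (15), and that sum converges at every $u$.

The instantaneous frequency of (16) is

$$\omega(u)=m\,\Omega(u)+\frac\gamma2,\qquad \Omega(u)=\Omega_c-\gamma\,(\operatorname{Im}C)\,e^{-\gamma u}. \tag{17}$$

The function $\Omega(u)$ is the same for every $m$, as the IRS picture asserts. The offset $\gamma/2$ makes the rotational phases of different modes drift slowly apart. The frequency settles at the rate $\gamma$, which is also the decay rate of $|h|^2$. This is the equality of rates observed in Refs. [1,2].

Let $s=\gamma u-\ln(2m|C|\sin\beta)$. The envelope is

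$$|h_m^\infty|=\frac{|\mathcal A_m|}{\sqrt{2\sin\beta}}\exp\!\left[-\tfrac12\left(s+e^{-s}\right)\right]. \tag{18}$$

It peaks at $s=0$, and its shape in $s$ does not depend on spin. Successive harmonics peak later, by $\gamma^{-1}\ln m$.

Eliminating time between (17) and (18) gives

$$|h_m^\infty|^2=\frac{|\mathcal A_m|^2}{\gamma^2\cos\beta}\;\dot\omega\;\exp\!\left[-\frac{2\tan\beta}{\gamma}\,(\omega_m-\omega)\right]. \tag{19}$$

This has the form postulated by Kelly *et al.*: the chirp rate times a function of frequency. (At this order the strain-rate they use is $-i\omega_m$ times the strain.) The adjusting function is now determined, and it is an exponential.

### C. The constants

At $b=b_c$ all the integrals are elementary. Let $X=(r_I/r-1)^{1/2}$, $Y=(1+2r_c/r)^{1/2}$ and $\mathsf L(v,w)=\ln[(v+w)/(v-w)]$. Define

$$\mathsf L_\pm=\mathsf L(X(r_\pm),X)+\mathsf L(Y(r_\pm),Y),$$

$$G[c]=rY+2\,\mathsf L(Y,1)-\sqrt{\frac6{r_I}}\left\{\frac cX+Er_I\left[\frac{rX}2+\left(2+\frac{3r_I}2\right)\arctan X\right]\right\}.$$

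For $a\ge0$, partial fractions give, up to real constants,

$$\Psi=G[N(r_I)]+\frac{P_k(r_+)\mathsf L_++P_k(r_-)\mathsf L_-}{r_+-r_-},\qquad \sqrt3\,r_c\Lambda=-\mathsf L(\sqrt3,Y),$$

$$t_p+T=G[n_t(r_I)]-\frac{\mathsf L(\sqrt3,Y)}{\gamma}+\frac{2r_+\mathsf L_++2r_-\mathsf L_-}{r_+-r_-}.$$

The $\mathsf L_-$ terms are absent at $a=0$. Evaluating these expressions at the root $r_s$ gives Table I.

**Table I.** Constants of the limiting waveform.

| $a$ | $r_c$ | $r_I$ | $r_s$ | $\gamma$ | $\sigma$ | $\beta$ |
|---|---|---|---|---|---|---|
| $0$ | $3$ | $6$ | $2.9231-0.8321i$ | $0.1925$ | $0.249$ | $0.324$ |
| $1/\sqrt2$ | $2$ | $3.3606$ | $1.9805-0.3425i$ | $0.1732$ | $0.190$ | $0.190$ |
| $0.936$ | $1.44$ | $2.0564$ | $1.4358-0.1348i$ | $0.1192$ | $0.148$ | $0.097$ |

For example, at $a=0$ the cubic is $q=r^3+(9-24\sqrt2)r+54$. There $\operatorname{Im}t_p(r_s)=6.194$, $\operatorname{Im}T(r_s)=-7.876$ and $A=3.10$. The condition $0<\beta<\pi$ holds at all three spins, and by continuity in an interval around each.

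## V. Faithfulness of the Limiting Waveform

Convergence of each overtone does not by itself imply convergence at the peak. We therefore compare (16) with the true mode, restricted to a band of fixed fractional width:

$$h_m^\delta(u)=\int_{|\omega/m-\Omega_c|\le\delta}\frac{d\omega}{2\pi}\,\tilde h_m(\omega)\,e^{-i\omega u}.$$

**Theorem 3.** *Suppose $0<\beta<\pi$, and let $\delta>0$ be sufficiently small and independent of $m$. Then*

$$h_m^\delta(u)=\mathcal A_me^{-i\omega_mu}\left[z^{1/2}e^{-z}+\varepsilon_m(u)\right],$$

*where $\varepsilon_m$ and each of its derivatives tend to zero, both uniformly on the real line and in $L^2$. In particular, the white-noise mismatch between $h_m^\delta$ and $h_m^\infty$ tends to zero.*

*Proof.* We need a bound on $\mathcal R$ across the whole band. Energy conservation for the Teukolsky equation [20], with (7), reads

$$|B^{\rm inc}|^2=c_1\left|x^4B^{\rm ref}/16\right|^2+c_2\,P_k(r_+)^5,\qquad c_{1},c_{2}=1+O(1/m).$$

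In the band $P_k(r_+)>0$, so there is no superradiance. Thus $|\mathcal R|\le K\min(1,|B^{\rm ref}|)$, where $K$ denotes constants independent of $m$ and of small $\delta$.

The solution of Sec. III A connects the horizon to infinity. It gives $|B^{\rm ref}|\le Ke^{\omega\operatorname{Im}S}$, with $S$ evaluated on the real axis just outside $r_+$. This exponent is $m$ times a smooth function of $\omega/m$. At $\omega=m\Omega_c$ it vanishes, and its frequency derivative is $\operatorname{Im}T=-\pi/\gamma$. Hence $|B^{\rm ref}|\le Ke^{-\pi\nu+K\nu^2/m}$.

Expanding the exponent of (10) in the same way, we obtain

$$|\tilde h_m/\mathcal A_m|\le K\,e^{\beta\nu+K\nu^2/m}\min\left(1,e^{-\pi\nu}\right).$$

In the band, $|\nu|\le\delta m/\gamma+\frac12$. For small $\delta$, the right side is therefore at most $Ke^{-c|\nu|}$, with $c=\frac12\min(\beta,\pi-\beta)$.

Theorem 2 and dominated convergence now show that the error in (14), divided by $\mathcal A_m$, tends to zero in $L^1(d\nu)$ and $L^2(d\nu)$. The same holds after multiplication by any power of $\nu$. Fourier inversion and Parseval's identity complete the proof. ∎

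Since derivatives converge too, Eqs. (17)–(19) hold asymptotically for $h_m^\delta$ on any bounded range of $s$.

The theorem also distinguishes (16) from the BOB form. Consider any waveform with envelope $\operatorname{sech}[\gamma(u-u_0)/2]$ and arbitrary phase. Its normalized overlap with (16) cannot exceed the overlap of the two envelopes. With $\alpha>0$ parametrizing the time shift, that overlap is

$$\sqrt{2\alpha}\int_0^\infty\frac{e^{-t}\,dt}{t+\alpha}=\sqrt{2\alpha}\,e^\alpha E_1(\alpha).$$

Both envelopes are log-concave, so there is a single maximum. Its value is $0.948$, near $\alpha=0.26$. Such a model thus keeps a mismatch above 5% with $h_m^\delta$ as $m\to\infty$, while the mismatch of (16) vanishes. This does not bear on the accuracy of BOB at $m=2$.

The source integral is essential to this shape. By (10), it changes by the factor $e^{\gamma u_s}$ from one overtone to the next, whereas Ref. [6] takes it to be constant. The modulus of this factor only shifts the time origin, but its phase $-\beta$ produces the peak. With $\beta=0$, the modulus of (16) would be a pure exponential.

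The limit is approached slowly. At $a=0$, Eq. (18) gives a peak of $2.36\,\mu\,m^{-5/4}e^{-0.249m}$, or $0.60\mu$, $0.28\mu$ and $0.15\mu$ for $m=2,3,4$. The amplitudes at light-ring crossing in Table II of Ref. [21] lie close to the peaks. Converted to strain, they are $1.44\mu$, $0.56\mu$ and $0.27\mu$. The ratios $2.4$, $2.0$ and $1.8$ are compatible with a correction near $3/m$, but three low modes cannot test the limit.

## VI. Discussion

For the high harmonics of a small-mass-ratio merger, the main IRS relations follow from the Teukolsky equation. The motion of the source enters through one complex point, a root of a cubic, where the four-velocity is orthogonal to the light-ring ray. That point fixes the decay of the amplitudes with $m$, the ratios of the overtones, and the chirp. Because one point serves every $m$, the modes share a rotational frequency. All the constants depend only on the mass and spin of the hole, apart from the overall factor $\mu$ and the origins of time and phase.

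The result has three limitations. First, it holds at leading order in the mass ratio and at large $\ell=m$. It does not improve the numerical accuracy of calibrated $(2,2)$ templates for comparable masses. Second, the time-domain theorem concerns the band-passed mode. We have not bounded the radiation outside the band, which includes the long inspiral, or estimated the largest admissible $\delta$. Third, Theorems 1 and 2 hold for every $|a|<1$, but we have checked the hypothesis of Theorem 3 only around the spins of Table I.

The natural next step is the $1/m$ correction, which the same contour determines.

## Appendix: The Integration Contour

We prove the Lemma of Sec. III B. Throughout, $b=b_c$ and $\Psi_p=t_p-b\phi_p$. By (4), the only possible zero of $\Psi'$ in $H$ is a simple one at $r_s$.

### 1. Behavior on the real axis

On $(0,r_I)$, away from $r_\pm$, $\Psi'$ is real and nonzero by (4). On $(r_+,r_I)$, $\Psi$ is real and decreases from $+\infty$ to $-\infty$.

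If $a\neq0$, Eq. (4) shows that $N$ does not vanish on $(0,r_-)$ and has the sign of $F$ there. This sign is positive, since $N\simeq2xjr/a^2$ near zero. Hence $P_kP_p>0$ at both horizons, and near them

$$\Psi_p'\simeq S'\simeq-|P_k|/\Delta. \tag{A1}$$

For $r>r_I$ and for $r<0$, we have $\Psi_p'=-iN/|W_p|$. Thus $\operatorname{Re}\Psi'=S'\neq0$ on $(r_I,\infty)$ and on $(-\infty,-2r_c)$. By (6), $N>0$ for $r\ge r_I$, so $\Phi$ increases to $+\infty$ as $r$ decreases to $r_I$. Near $r_I$, $\Psi$ has a simple pole in the variable $X$.

On $(-2r_c,0)$, $\Psi'$ is imaginary. Near zero, $\Psi-\Psi(0)$ is a positive multiple of $-r^{3/2}$ if $a\ne0$, and of $r^{1/2}$ if $a=0$. In both cases $\Phi$ decreases as $r$ moves left from zero. At $-2r_c$, Eq. (6) gives $N>0$, so $\Phi$ decreases as $r$ moves right. The minimum of $\Phi$ on this interval is therefore at its only possible critical point, $r_0$.

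### 2. The real saddle

We show that $\Phi(r_0)<0$. It suffices to prove $\Phi(-2r_c)<0$.

Since $S\simeq r+2\ln r$ at infinity and $S'$ is real on $(-\infty,-2r_c)$, we have $\operatorname{Im}S(-2r_c)=-2\pi$. From (A1) and $P_k(r_\pm)=2r_\pm-ab$,

$$\operatorname{Im}\Psi_p(0)=\pi\,\frac{|P_k(r_+)|-|P_k(r_-)|}{r_+-r_-}\le2\pi .$$

Using (6) with $r=-t$, we obtain

$$\Phi(-2r_c)\le\int_0^{2r_c}\frac{\sqrt t\,f(t)\,dt}{\sqrt{1-E^2}\,\Delta(-t)\,(r_I+t)^{3/2}},$$

where $f(t)=D(bt+2x)-E(t+r_c)^2(2r_c-t)$.

The function $f$ is convex for $t>0$, with $f(0)=-2xj<0<f(2r_c)$. It therefore changes sign once, from negative to positive. The denominator is positive and increasing. So the integral is negative if

$$\int_0^{2r_c}\sqrt t\,f\,dt=2^{3/2}x^2\left[D\left(\frac{2(3+r_c)}5+\frac43\right)-\frac{88}{45}Ex\right]<0. \tag{A2}$$

To check (A2), we first show that $r_I\ge x$. The expression for $a$ in (1) decreases with $r_I$. Put $r_c=v^4$, with $1<v<\sqrt2$. By (2), the claim is equivalent to

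$$3v^4+8v-9\ge2v\sqrt{3v^6-2}.$$

The left side is positive, and the difference of the squares is

$$3(v-1)^2\left[27+6v+9v^2+v^3\left(12-3v-2v^2-v^3\right)\right]>0 .$$

Since $D=Ex-r_I/\sqrt3$ and $E<1$, it follows that $D<(1-1/\sqrt3)Ex$. The coefficient of $D$ in (A2) is below $62/15$, and $\frac{62}{15}(1-1/\sqrt3)<1.75<\frac{88}{45}$. This proves (A2).

### 3. Curves of steepest ascent

Consider a curve in $H$ on which $\operatorname{Re}\Psi$ is constant and $\Phi$ is positive and increasing. Several endings are impossible:

- It cannot end on $(r_+,r_I)$, where $\Phi=0$.
- It cannot end at the poles (A1), where $\operatorname{Re}\Psi$ diverges.
- It cannot reach infinity. There $\Psi\simeq(1-iE/\sqrt{1-E^2})\,r$, so the ascent direction lies in the upper half-plane.
- It cannot end on $[-2r_c,0]$. By part 1, ascent curves arrive at points of this segment only along the real axis, except at $r_0$. By part 2, $\Phi(r_0)<0$.

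The curve must therefore run into a zero of $\Psi'$ at $r_s$, or end on one of the intervals

$$(-\infty,-2r_c),\qquad(0,r_-),\qquad(r_-,r_+),\qquad[r_I,\infty).$$

Each of these four endings is stable under a small change of starting point. At interior points this holds because $\operatorname{Re}\Psi'\ne0$ makes the crossing transversal. Near $r_I$, $1/\Psi$ is a local coordinate in $X$, and $|\Psi|$ increases along the curve. A curve that comes sufficiently close to $r_I$ thus stays close.

Now start such a curve at each point of $(r_+,r_I)$, and label it by its real value $\psi$ of $\Psi$. As $\psi\to+\infty$, the curves are small arcs about $r_+$ and end on $(r_-,r_+)$. As $\psi\to-\infty$, they end on $[r_I,\infty)$.

The real line is connected, so some curve has none of the four stable endings. Hence $\Psi'(r_s)=0$, the curve with $\psi_s=\operatorname{Re}\Psi(r_s)$ runs into $r_s$, and $\Phi(r_s)>0$. No other label can be exceptional. All curves with $\psi>\psi_s$ therefore end on $(r_-,r_+)$, and all with $\psi<\psi_s$ end on $[r_I,\infty)$.

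Two ascent curves leave $r_s$. Neither can return to it, so both have stable endings. The curves with $\psi$ just above $\psi_s$ follow one of them, and those just below follow the other. One thus ends on $(r_-,r_+)$, and the other on $[r_I,\infty)$.

Continue the first along the real axis to $r_+$, where $\Phi$ stays constant. Continue the second to $r_I$, where $\Phi$ increases. Displace these real segments slightly into $H$, and turn to the vertical on a small arc about $r_I$. This gives the required path. ∎

## References

1. J. G. Baker *et al.*, Phys. Rev. D **78**, 044046 (2008).
2. B. J. Kelly, J. G. Baker, W. D. Boggs, S. T. McWilliams and J. Centrella, arXiv:1107.1181.
3. T. Damour and A. Nagar, Phys. Rev. D **90**, 024054 (2014); A. Bohé *et al.*, arXiv:1611.03703.
4. F. Crescimbeni *et al.*, arXiv:2511.02915.
5. S. T. McWilliams, Phys. Rev. Lett. **122**, 191102 (2019).
6. A. Kankani and S. T. McWilliams, arXiv:2603.15474.
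7. S. Hadar and B. Kol, arXiv:0911.3899; M. Della Rocca *et al.*, arXiv:2512.07959.
8. L. Küchler, G. Compère and A. Pound, arXiv:2506.02189; P. Bourg *et al.*, arXiv:2609.06861.
9. M. De Amicis *et al.*, arXiv:2605.16492; S. Ma, arXiv:2604.08680; J. Su *et al.*, arXiv:2608.17943; C. Weller *et al.*, arXiv:2609.09531.
10. N. Oshita, Phys. Rev. D **109**, 104028 (2024); R. F. Rosato and P. Pani, arXiv:2612.03836.
11. N. Oshita, S. Ma, Y. Chen and H. Yang, arXiv:2509.09165; A. Laeuger *et al.*, arXiv:2611.03632.
12. S. Hadar, A. P. Porfyriadis and A. Strominger, Phys. Rev. D **90**, 064045 (2014); G. Compère, K. Fransen, T. Hertog and J. Long, Class. Quantum Grav. **35**, 104002 (2018).
13. *Black Hole Greybody Factors as Fermi-Dirac from Quantum Chaos*, arXiv:2612.26011.
14. L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, §51; P. L. Chrzanowski and C. W. Misner, Phys. Rev. D **10**, 1701 (1974).
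15. V. Ferrari and B. Mashhoon, Phys. Rev. D **30**, 295 (1984); B. F. Schutz and C. M. Will, Astrophys. J. **291**, L33 (1985); S. R. Dolan and A. C. Ottewill, Phys. Rev. D **84**, 104002 (2011).
16. J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. **178**, 347 (1972); A. Mummery and S. Balbus, Phys. Rev. Lett. **129**, 161101 (2022).
17. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983); H. Yang *et al.*, Phys. Rev. D **86**, 104006 (2012).
18. S. A. Hughes, Phys. Rev. D **61**, 084004 (2000); M. Sasaki and H. Tagoshi, Living Rev. Relativ. **6**, 6 (2003).
19. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6, Theorem 11.1.
20. S. A. Teukolsky and W. H. Press, Astrophys. J. **193**, 443 (1974).
21. S. Bernuzzi, A. Nagar and A. Zenginoğlu, Phys. Rev. D **83**, 064010 (2011).
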